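# A one-page proof of the upper bound for affine blocking sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bishnoi, D'haeseleer, Gijswijt and Potukuchi bounded the smallest size of a set that meets every affine subspace of codimension $s$ in $\mathbb F_q^k$. We give a short, self-contained proof of their theorem, for all parameters and with the same constants. Replacing random subspaces by random linear maps reduces the main estimate to counting pairs of linear forms on a plane. The same argument gives a smaller leading constant whenever $q\ge3$ and $s\ge 3$.

## 1. Introduction

A set $B\subseteq\mathbb F_q^k$ is *$s$-blocking* if it meets every affine subspace of codimension $s$. Let $b_q(k,s)$ be the smallest size of such a set. Throughout, $q$ is a prime power, $2\le s\le k$, and

$$D=s(k-s)+s+2,\qquad p=\frac{q^3-q+1}{q^4}.$$

**Theorem 1** (Bishnoi, D'haeseleer, Gijswijt and Potukuchi [1, Theorem 1.1]).

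(a) *For $q=2$,*
$$b_2(k,s)\le \frac{D}{\log_2\frac{2^s}{2^s-1}}+1.$$

(b) *For $q\ge3$,*
$$b_q(k,s)\le (q^s-1)\,\frac{D}{\log_q(1/p)}+1.$$

This is the main theorem of [1]. That paper's probabilistic bounds for strong blocking sets, minimal codes and linear trifferent codes all come from it. The resulting bound for strong blocking sets is still cited in 2026 as the best known [7].

### Previous proofs

Part (a) is a union bound over random points. For $s=2$ this argument is attributed to Komlós (see [1]).

The difficulty lies in part (b). Héger and Nagy [2] obtained a weaker bound for $s=2$ from random projective lines. The proof in [1] takes a union of random $s$-dimensional linear subspaces, and shows that each misses a given affine subspace with probability at most $p$. That estimate [1, Lemmas 2.3, 2.4, 2.6 and 3.1] uses:

- an exact count of the disjoint subspaces, as a sum of products of Gaussian binomial coefficients;
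- the $q$-Vandermonde identity;
- a refined lower estimate for Gaussian coefficients;
- five separate calculations, for $s=2$ and for $s\ge3$ with $k=s$, $k=s+1$, $k=s+2$ or $k\ge s+3$.

For $s=2$ there are also proofs by code concatenation. Alfarano, Borello and Neri [3] independently obtained the same leading constant. Della Fiore and Dalai [4] treated $q=3$ by a linear version of the argument of Körner and Marton [5]. I know of no proof of Theorem 1 for general $s$ other than the one in [1].

### What is new

We keep the union bound of [1], but use the image of a uniformly random linear map $\mathbb F_q^s\to\mathbb F_q^k$, **without requiring the map to be injective**. Its coordinates are then independent. Conditioning on $s-2$ of them reduces every pair $(k,s)$ to the case $k=s=2$, where $p$ comes from the count
$$1+(q^2-1)q=q^3-q+1.$$
This removes all four ingredients listed above.

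Section 2 is the entire proof, and it uses only elementary linear algebra. Section 3 improves the constant for $s\ge3$. Section 4 derives the applications given in [1].

## 2. The proof

**Lemma 2.** *Let $H\subseteq \mathbb F_q^k$ be an affine subspace of codimension $s$, and let $A:\mathbb F_q^s\to\mathbb F_q^k$ be a uniformly random linear map. The image of $A$ misses $H$ with probability at most $p$.*

*Proof.* We may assume $0\notin H$. Choose linear coordinates on $\mathbb F_q^k$ in which
$$H=\{x: x_1=1,\ x_2=\dots=x_s=0\}.$$
The coordinates $f_1,\dots,f_k$ of $A$ are independent, uniformly random linear forms on $\mathbb F_q^s$.

Condition on $f_3,\dots,f_s$. These $s-2$ forms all vanish on some two-dimensional subspace $P$, which we fix. The restrictions $g_1,g_2$ of $f_1,f_2$ to $P$ are independent and uniform.

If $g_1$ is not a scalar multiple of $g_2$, then some $u\in P$ has $g_1(u)=1$ and $g_2(u)=0$, so $Au\in H$. Among the $q^4$ pairs $(g_1,g_2)$, the form $g_1$ is a multiple of $g_2$ in one pair with $g_2=0$ and in $(q^2-1)q$ pairs with $g_2\neq0$. The total is $q^3-q+1$. ∎

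The second lemma is a standard count.

**Lemma 3.** *The number $N$ of affine subspaces of codimension $s$ in $\mathbb F_q^k$ satisfies $N<q^D/(q^2-q-1)$.*

*Proof.* There are $q^{s(k+1)}$ systems $Mx=b$ of $s$ linear equations. Each of our subspaces is the solution set of such a system with $M$ of rank $s$. It is therefore the solution set of all the systems $TMx=Tb$ with $T\in \mathrm{GL}_s(q)$, and these are distinct. Also,
$$|\mathrm{GL}_s(q)|=q^{s^2}\prod_{i=1}^s(1-q^{-i})>q^{s^2}(1-q^{-1})\Big(1-\sum_{i\ge2}q^{-i}\Big)=q^{s^2-2}(q^2-q-1).$$
Dividing gives the claim, since $s(k+1)-s^2+2=D$. ∎

*Proof of Theorem 1.* (a) Choose $m=\lceil D/\log_2\frac{2^s}{2^s-1}\rceil$ independent uniform points. By Lemma 3, the expected number of affine subspaces of codimension $s$ containing none of them is
$$N(1-2^{-s})^m<2^D\,2^{-D}=1.$$
So some choice of points is $s$-blocking.

(b) Choose $m=\lfloor D/\log_q(1/p)\rfloor$ independent uniform linear maps $\mathbb F_q^s\to\mathbb F_q^k$. Let $B$ be the union of their images, so that $|B|\le m(q^s-1)+1$.

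We have $(q+1)p=1+q^{-1}-q^{-2}+q^{-4}>1$. Since $q\ge3$, it follows that $q^2-q-1\ge q+1>1/p$, and Lemma 3 gives $N<pq^D$. By Lemma 2, the expected number of affine subspaces of codimension $s$ missed by $B$ is at most
$$Np^m<q^Dp^{m+1}<1.$$
So some choice of $B$ is $s$-blocking. ∎

## 3. A better constant for $s\ge3$

Conditioning on one form fewer improves the theorem.

**Proposition 4.** *If $q\ge3$ and $s\ge3$, then Theorem 1(b) holds with $p$ replaced by the smaller number*
$$p'=p-\frac{(q-1)(q^4-q^2+1)}{q^9}.$$

*Proof.* In the proof of Lemma 2, condition only on $f_4,\dots,f_s$, and take $P$ of dimension three. Let $g_1,g_2,g_3$ be the restrictions of $f_1,f_2,f_3$ to $P$. The image of $A$ meets $H$ unless $g_1$ lies in the span of $g_2$ and $g_3$.

The numbers of pairs $(g_2,g_3)$ of rank $0$, $1$ and $2$ are $1$, $(q+1)(q^3-1)$ and $(q^3-1)(q^3-q)$ respectively. So the probability of missing $H$ is at most
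$$\frac{1+q(q+1)(q^3-1)+q^2(q^3-1)(q^3-q)}{q^9}=p'.$$
Since $p'>q^{-1}-q^{-3}>1/(q+1)$, the proof of Theorem 1(b) applies unchanged. ∎

For $q=3$, the coefficient of $(q^s-1)D$ falls from $0.934\ldots$ to $0.915\ldots$.

## 4. Applications

The deductions in this section follow [1]. They use the fact that the set $B$ built in part (b) is closed under scalar multiplication.

A set of points in $\mathrm{PG}(k-1,q)$ is a *strong $t$-blocking set* if it meets every subspace of codimension $t$ in a spanning set of that subspace.

**Corollary 5** ([1, Theorem 1.3 and Remark 3.4]). *For every prime power $q$, there is a strong $(s-1)$-blocking set in $\mathrm{PG}(k-1,q)$ of size at most*
$$\frac{q^s-1}{q-1}\cdot\frac{D}{\log_q(1/p)}.$$
*For $s=2$, this bound is $2k(q+1)/\log_q(1/p)$.*

*Proof.* There is an $s$-blocking set $B$, closed under scalar multiplication, with $|B|-1\le(q^s-1)D/\log_q(1/p)$. For $q\ge3$, take the set from part (b). For $q=2$, translate the set from part (a) so that it contains $0$. Its size is small enough because $t=2^s-1\ge3$ satisfies
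$$(1+1/t)^t\ge 64/27>16/7=1/p.$$

Let $W$ be a linear subspace of codimension $s-1$. If $B\cap W$ lay in a linear hyperplane $V$ of $W$, then $B$ would miss $w+V$ for any $w\in W\setminus V$. This is impossible, since $w+V$ has codimension $s$. So the $(|B|-1)/(q-1)$ projective points of $B$ form the required set. ∎

A ternary code is *trifferent* if any three distinct codewords take three distinct values in some coordinate. Let $T_L(n)$ be the largest size of a linear trifferent code of length $n$.

**Corollary 6** ([1, Theorem 1.5, lower bound]). *For every $n\ge1$, we have $T_L(n)\ge\frac13(9/5)^{n/4}$.*

*Proof.* Put $k=\lfloor\frac n4\log_3\frac95\rfloor$. It suffices to show $T_L(n)\ge3^k$. If $k\le1$, use the repetition code.

Otherwise take $q=3$ and $s=2$, so that $D=2k$ and $1/p=(9/5)^2$. Part (b) gives a $2$-blocking set $\{0,\pm b_1,\dots,\pm b_n\}$, with repetitions allowed. Assign to each linear form $f$ on $\mathbb F_3^k$ the word $(f(b_1),\dots,f(b_n))$.

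Let $f,g$ be distinct nonzero forms. Either they are independent or $g=-f$. In both cases $\{f=1,\ g=-1\}$ is a nonempty affine subspace of codimension at most two, so it contains some $\pm b_i$. Then $0,f(b_i),g(b_i)$ are distinct. Hence the assignment is injective, and by linearity its image is trifferent. ∎

Körner and Marton [5] first obtained the base $(9/5)^{1/4}$ for unrestricted trifferent codes. For those codes it has recently been improved; see [6].

## Appendix. The bounds in the opposite direction

Nothing above depends on this appendix. For completeness, we derive Theorem 1.4 of [1] and the other half of its Theorem 1.5. The argument is that of [1], except for a shorter check that $c_q>1$. It uses the same two classical results.

- **Jamison [8], Brouwer–Schrijver [9].** A set meeting every affine hyperplane of $\mathbb F_q^d$ has at least $(q-1)d+1$ points.
- **The linear programming bound [10, 11].** Fix $q$ and $0<\delta<1-1/q$. A $q$-ary code of length $n$ and minimum distance at least $\delta n$ has rate at most $M_q(\delta)+o(1)$. Here
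$$M_q(\delta)=h_q\Big(\tfrac1q\big(\sqrt{(q-1)(1-\delta)}-\sqrt\delta\big)^2\Big),\qquad h_q(x)=x\log_q\tfrac{q-1}{x}-(1-x)\log_q(1-x).$$

The function $M_q$ decreases continuously from $1$ to $0$ on $[0,1-1/q]$. So there is a unique $R_q\in(0,1/q)$ with $M_q((q-1)R_q)=R_q$. Put $c_q=1/((q+1)R_q)$.

**Strong blocking sets.** Let $b_1,\dots,b_n$ represent a strong $1$-blocking set in $\mathrm{PG}(k-1,q)$. This means that for any independent forms $f,g$, some $b_i$ has $g(b_i)=0$ and $f(b_i)\ne0$.

Fix $f\neq0$. The points $b_i/f(b_i)$ with $f(b_i)\ne0$ then meet every hyperplane $\{f=1,\ g=0\}$ of the affine space $\{f=1\}$. So the words $(f(b_i))_i$ form a code of dimension $k$ and minimum distance greater than $(q-1)(k-1)$.

For fixed $R\in(R_q,1/q)$ we have $M_q((q-1)R)<R$. The linear programming bound therefore excludes $k-1\ge Rn$ for large $k$. Thus
$$n\ge(c_q-o(1))(q+1)(k-1).$$

**The inequality $c_q>1$.** We need $M_q(\frac{q-1}{q+1})<\frac1{q+1}$. The left side is $h_q(x)$, where $x=\frac{w(q-1)}{q(q+1)}$ and $w=(\sqrt2-1)^2$. We have
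$$h_q(x)\le x\log_q\frac{e(q-1)}x\le x\log_q(24q^2).$$
Since $1-1/q\le\ln q$, this gives $(q+1)h_q(x)\le w(2+\ln24)<0.89$.

**Trifferent codes.** Let $b_1,\dots,b_n$ be the columns of a generator matrix of a linear trifferent code. For independent $f,g$, trifference of the words of $0$, $g+f$ and $g-f$ gives an index $i$ with $g(b_i)=0$ and $f(b_i)\ne0$. So the nonzero columns represent a strong $1$-blocking set. Direct evaluation gives $M_3(0.4395)<0.2196$, whence $R_3<0.21975<1/4.55$. Therefore $T_L(n)\le3^{n/4.55}$ for large $n$.
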